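\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\vk}{\varkappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{On the product formula and convolution\\ for Whittaker functions on symmetric cones}
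\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the product formula of Sousa, Guerra and Yakubovich for the Whittaker function $W_{\alpha,\nu}$ from the half line to every irreducible symmetric cone, and in particular to positive definite matrices. In rank $r$ the second parameter is a vector $\nu\in\CC^r$. The kernel is explicit and independent of $\nu$, and the formula holds for all complex values of the parameters. After averaging over rotations the kernel is symmetric in its three arguments. We prove that it is positive, for an explicit set of values of $\alpha$, when one argument is scalar. For complex matrices and $\alpha=0$ it is nonnegative everywhere, which gives a positivity-preserving Kontorovich-Lebedev convolution in every rank.
\end{abstract}

\section{Introduction}

A family $\{\chi_\lambda\}$ of functions on a space $X$ has a \emph{product formula} if
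\[
\chi_\lambda(x)\,\chi_\lambda(y)=\int_X\chi_\lambda(\xi)\,\mathcal K(x,y,\xi)\,d\xi
\]
with one kernel $\mathcal K$ for all $\lambda$. The kernel then defines a convolution which the integral transform associated with the family turns into multiplication. When $X$ is an interval, Sturm-Liouville theory supplies many such formulas. In several variables they are scarce outside the setting of Gelfand pairs. Important examples are due to R\"osler, for Bessel functions on matrix cones and for certain Heckman-Opdam functions \cite{R07,R10}; see \cite{RV} for a recent account.

For the Whittaker function, which is the kernel of the index Whittaker transform, Sousa, Guerra and Yakubovich \cite[Theorem 3.1]{SGY} proved that
\begin{equation}\label{eq:SGY}
W_{\alpha,\nu}(x)W_{\alpha,\nu}(y)=\int_0^\infty W_{\alpha,\nu}(\xi)\,k_\alpha(x,y,\xi)\,\frac{d\xi}{\xi^2}\qquad(x,y>0,\ \alpha,\nu\in\CC),
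\end{equation}
where $k_\alpha$ is expressed through the parabolic cylinder function $D_{2\alpha}$ and is positive for $\alpha\le\frac12$. The case $\alpha=0$ is Macdonald's formula. The same authors later found a Laplace-type representation of $W_{\alpha,\nu}$ \cite{SGYlevy} and placed \eqref{eq:SGY} in a general theory of Sturm-Liouville convolutions \cite{SGYhyp,SGYbook}. Yakubovich \cite{Y25} has given integral representations for products with different indices. All these formulas concern Whittaker functions of one variable.

Whittaker functions also exist on the cone of positive definite matrices, and on any symmetric cone $\Omega$. They are the Fourier coefficients of eigenfunctions on the tube over $\Omega$, and in rank $r$ their second parameter is a vector $\nu\in\CC^r$. On one complex line of values of $\nu$ they reduce to the confluent hypergeometric functions of Herz \cite{Herz} and Shimura \cite{Shi}; in general they are generalized Jacquet integrals \cite{Wal}. Related functions arise from the Calogero-Sutherland system in a Morse potential \cite{Hal,vDE}. We know of no analogue of \eqref{eq:SGY} for $r\ge2$. The matrix-variate formula of Luo and Shen \cite{LS} is of another kind: it concerns ${}_1F_1$, and its measures depend on all the parameters.

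The main result of this paper, Theorem \ref{thm:main}, states that on every irreducible symmetric cone, of rank $r$ and dimension $n$,
\[
W_{\alpha,\nu}(x)W_{\alpha,\nu}(y)=\int_\Omega W_{\alpha,\nu}(\xi)\,k_\alpha(x,y,\xi)\,\frac{d\xi}{(\det\xi)^{2n/r}}\qquad(x,y\in\Omega,\ \alpha\in\CC,\ \nu\in\CC^r),
\]
where $k_\alpha$ is an explicit Fourier integral. For $r=1$ this is exactly \eqref{eq:SGY}. The proof in \cite{SGY} rests on tabulated one-dimensional integrals. We use instead Selberg's principle \cite{Sel}, by which an invariant integral operator on the tube acts on eigenfunctions as multiplication by a scalar. The main work is to construct, for each $y\in\Omega$, an invariant operator for which this scalar is $W_{\alpha,\nu}(y)$.

We then study the sign of the kernel (Theorem \ref{thm:pos}). If one argument is a multiple of the identity, the kernel is positive for $\alpha$ in an explicit set, which is $(-\infty,\frac12]$ when $r=1$. For complex Hermitian matrices and $\alpha=0$, the rotation average of the kernel is nonnegative for all arguments, and we obtain a convolution Banach algebra. We do not settle the sign in the remaining cases.

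Section \ref{sec:prel} introduces the functions involved and recalls the necessary analysis on cones. Section \ref{sec:prod} contains the product formula and its proof, and Section \ref{sec:pos} the positivity results. The associated translations and convolution are treated in Section \ref{sec:conv}.

\section{Preliminaries}\label{sec:prel}

The facts about cones and tubes stated in this section are in \cite[Chapters II--IV, VII, X--XII, XIV]{FK}; the tube used there is ours multiplied by $i$. The letters $c,c',N$ denote positive constants which may change from line to line. Haar measures of compact groups have mass one.

Let $V$ be a simple Euclidean Jordan algebra with unit $\ee$, rank $r$, dimension $n$ and Peirce constant $d$, and put $\vk=n/r=1+(r-1)d/2$. Let $\Omega$ be its symmetric cone, $\Delta$ its determinant and $P$ its quadratic representation. The form $(x|y)=\tr(xy)$ fixes the Lebesgue measure and is extended bilinearly to $V_\CC$. The reader may keep in mind real symmetric ($d=1$) or complex Hermitian ($d=2$) matrices, where $P(x)y=xyx$. Write $G(\Omega)$ for the identity component of the linear automorphism group of $\Omega$, $K$ for the stabilizer of $\ee$, and $d^*x=\Delta(x)^{-\vk}dx$ for the invariant measure. With $\br x=\tr x+\tr x^{-1}$ and $2P(x,y)=P(x+y)-P(x)-P(y)$, we have
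\begin{equation}\label{eq:Ppos}
(P(x,y)v|v)=(P(v)x|y)\ge\frac{|v|^2}{\br x\br y}\qquad(x,y\in\Omega,\ v\in V).
\end{equation}

For $\bs\in\CC^r$ let $\Delta_\bs=\prod_j(\Delta_j/\Delta_{j-1})^{s_j}$, where the $\Delta_j$ are the principal minors, and let $\varphi_\bs(x)=\int_K\Delta_\bs(\sigma x)\,d\sigma$. The ratios $\Delta_j(x)/\Delta_{j-1}(x)$ lie between the extreme eigenvalues of $x$, so $\Delta_\bs(x)$ and $\varphi_\bs(x)$ are $O(\br x^N)$. The function $\varphi_\bs$ is an eigenfunction of all $G(\Omega)$-invariant differential operators, and
\begin{equation}\label{eq:sph}
\varphi_{\bs+\mu}=\Delta^\mu\varphi_\bs,\qquad\varphi_\bs(x^{-1})=\varphi_{-\bs^*}(x),\qquad\int_K\varphi_\bs(\ell\sigma x)\,d\sigma=\varphi_\bs(\ell\ee)\varphi_\bs(x)
\end{equation}
for $\mu\in\CC$ and $\ell\in G(\Omega)$, where $\bs^*=(s_r,\dots,s_1)$. If $\Re s_j>(j-1)d/2$ for all $j$, then
\begin{equation}\label{eq:gamma}
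\int_\Omega e^{-(x|y)}\varphi_\bs(x)\,d^*x=\Gamma_\Omega(\bs)\varphi_\bs(y^{-1}),\qquad\Gamma_\Omega(\bs)=(2\pi)^{\frac{n-r}2}\prod_j\Gamma\bigl(s_j-\tfrac d2(j-1)\bigr).
\end{equation}
If $m$ lies in the Wallach set $\mathcal W=\{0,\frac d2,\dots,\vk-1\}\cup(\vk-1,\infty)$, then $\Delta^{-m}$ is the Laplace transform of a positive measure $\mathcal R_m$ on $\overline\Omega$.

The polynomials on $V$ decompose into $G(\Omega)$-irreducible spaces $\mathcal P_\mm$, indexed by the partitions $\mm$ with at most $r$ parts. The space $\mathcal P_\mm$ is homogeneous of degree $|\mm|$, and its $K$-invariant elements are the multiples of $\varphi_\mm$. These spaces are orthogonal for the Fischer product $p(\partial)\bar q(0)$. Choose real orthonormal bases $\{p_{\mm i}\}$ and put $Z_\mm(z,w)=\sum_ip_{\mm i}(z)p_{\mm i}(w)$. With $(\mu)_\mm=\Gamma_\Omega(\mm+\mu)/\Gamma_\Omega(\mu)$, we have
\begin{gather}
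Z_\mm(\ell z,w)=Z_\mm(z,\ell^\top w),\qquad Z_\mm(z,\ee)=\frac{\dim\mathcal P_\mm}{(\vk)_\mm}\varphi_\mm(z),\label{eq:Z}\\
\varphi_\mm(-\partial)\Delta(x)^{-\mu}=(\mu)_\mm\,\varphi_\mm(x^{-1})\Delta(x)^{-\mu}.\label{eq:capelli}
\end{gather}

On the tube $T=\Omega+iV$, powers of $\Delta$ are defined by the logarithm which is real on $\Omega$. Its imaginary part is bounded, and $|\Delta(z)|\ge\Delta(\Re z)$. For $z=x+ih$ and $z'$ in $T$,
\begin{equation}\label{eq:inv}
(\Re z^{-1})^{-1}=x+P(h)x^{-1},\qquad\Delta(z^{-1}+z'^{-1})^\mu=\Delta(z)^{-\mu}\Delta(z+z')^\mu\Delta(z')^{-\mu}.
\end{equation}
The identity component $G$ of the group of holomorphic automorphisms of $T$ contains $z\mapsto z^{-1}$ and the affine maps $z\mapsto\ell z+ib$ ($\ell\in G(\Omega)$, $b\in V$). It preserves $d^*z=\Delta(x)^{-2\vk}dx\,dh$. The Cayley transform $\gamma(\zeta)=(\ee+\zeta)(\ee-\zeta)^{-1}$ maps a bounded circled convex domain $D$ onto $T$, and carries the stabilizer of $\ee$ in $G$ to a compact linear group $U$. This group is stable under complex conjugation, and each $g\in U$ satisfies $g^\top=\bar g^{-1}$ and $(gz)^{-1}=\bar gz^{-1}$. The $\mathcal P_\mm$ are inequivalent irreducible unitary $U$-modules.

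Every point of $D$ has the form $gt$ with $g\in U$, $t\in\overline\Omega$ and $\ee-t\in\Omega$, and it determines the eigenvalues of $t$. If an element of $G$ sends $(z,z')$ to $(\ee,\gamma(gt))$, we set
\[
C(z,z')=(\ee-t^2)^{-1}.
\]
This element is defined up to the action of $K$, and only $K$-invariant functions of it will occur. It is unchanged by $G$ and by conjugating both points. It is symmetric in $z,z'$, because any two points are exchanged by an element of $G$. If $x=\Re z$, $\xi=\Re z'$ and $w=\frac12(\bar z+z')$, then
\begin{equation}\label{eq:detC}
\Delta(C(z,z'))=\frac{|\Delta(w)|^2}{\Delta(x)\Delta(\xi)},
\end{equation}
and for matrices $C(z,z')$ has the eigenvalues of $x^{-1}w^*\xi^{-1}w$. For $R\in\Omega$ let $t_R=(R(\ee+R)^{-1})^{1/2}$, so that $C(\ee,\gamma(gt_R))=\ee+R$. Integration in polar coordinates reads
\begin{equation}\label{eq:polar}
\int_Tf(z)\,d^*z=\frac{(4\pi)^n}{\Gamma_\Omega(\vk)}\int_\Omega\int_Uf(\gamma(gt_R))\,dg\,dR.
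\end{equation}

Throughout the paper $\nu\in\CC^r$ and $\bs$ are related by $s_j=\nu_j+\frac12+\frac d2(j-1)$. Put $\chi_\alpha(z)=\Delta(\bar z)^\alpha\Delta(z)^{-\alpha}$. The \emph{Whittaker function} of $\Omega$ is the $K$-invariant function
\begin{equation}\label{eq:W}
W_{\alpha,\nu}(x)=\frac{\Gamma_\Omega(\bs+\alpha)}{(4\pi)^n}\int_Ve^{\frac i2\tr h}\,\chi_\alpha(x+ih)\,\varphi_\bs\bigl(4\Re(x+ih)^{-1}\bigr)\,dh.
\end{equation}
Here we first assume that
\begin{equation}\label{eq:range}
\Re s_j>\vk\quad\text{and}\quad\Re(s_j+\alpha)>\vk\qquad(1\le j\le r).
\end{equation}
The integrand is then $O(|\Delta(x+ih)|^{-2\vk})$, which is integrable by \eqref{eq:gamma} and Plancherel's theorem. Lemma \ref{lem:laplace} will show that $W_{\alpha,\nu}(x)$ extends to an entire function of $(\alpha,\nu)$. If $\bs=(s,\dots,s)$ with $\Re s$ large, then \eqref{eq:gamma} and Parseval's formula give the function of Herz and Shimura,
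\[
W_{\alpha,\nu}(x)=\frac{\Delta(x)^se^{-\frac12\tr x}}{\Gamma_\Omega(s-\alpha)}\int_\Omega e^{-(x|u)}\Delta(u)^{s-\alpha-\vk}\Delta(\ee+u)^{s+\alpha-\vk}\,du.
\]
In particular, for $r=1$ we recover the classical Whittaker function \cite[\S13.16]{DLMF}.

We need two more functions. The first is $E(x,y)=\int_Ke^{-(x|\sigma y)}d\sigma$. The second is defined, for $\mu\in\CC$, $b\in V$ and a positive definite operator $A$ on $V$, by
\begin{equation}\label{eq:D}
\mathcal D_\mu(A,b)=\frac1{(2\pi)^n}\int_V\Delta(w)^\mu e^{(Aw|w)-(b|w)}\,dv,\qquad w=w_0+iv.
\end{equation}
By Cauchy's theorem it does not depend on $w_0\in\Omega$. For $r=1$ it is a parabolic cylinder function \cite[Equation 12.5.6]{DLMF}:
\begin{equation}\label{eq:D1}
\mathcal D_\mu(A,b)=(2\pi)^{-\frac12}(2A)^{-\frac{\mu+1}2}e^{-\frac{b^2}{8A}}D_\mu\bigl(b/\sqrt{2A}\bigr).
\end{equation}

\section{The product formula for the Whittaker function of a cone}\label{sec:prod}

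\begin{theorem}\label{thm:main}
Let $\Omega$ be an irreducible symmetric cone of rank $r$. Then
\begin{equation}\label{eq:main}
W_{\alpha,\nu}(x)W_{\alpha,\nu}(y)=\int_\Omega W_{\alpha,\nu}(\xi)\,k_\alpha(x,y,\xi)\,\frac{d\xi}{\Delta(\xi)^{2\vk}}\qquad(x,y\in\Omega,\ \alpha\in\CC,\ \nu\in\CC^r),
\end{equation}
where
\begin{equation}\label{eq:k}
k_\alpha(x,y,\xi)=\frac{\Delta(y)^{\alpha+\vk}e^{\frac12\tr y}}{(4\pi)^n\Delta(x)^\alpha\Delta(\xi)^\alpha}\int_Ve^{-\frac i2\tr h}\,\Delta\Bigl(\frac{x+\xi+ih}2\Bigr)^{2\alpha}E\bigl(y,C(x,\xi+ih)\bigr)\,dh.
\end{equation}
Both integrals converge absolutely. The kernel is continuous, entire in $\alpha$, and $O(e^{-c\br\xi})$ locally uniformly in $(x,y,\alpha)$.
\end{theorem}

The kernel \eqref{eq:k} is a Fourier coefficient of the following kernel on $T\times T$:
\begin{equation}\label{eq:S}
S_y(z,z')=\frac{\Delta(y)^{\alpha+\vk}e^{\frac12\tr y}}{(4\pi)^n}\;\frac{\Delta\bigl(\frac12(\bar z+z')\bigr)^{2\alpha}}{\Delta(\Re z)^\alpha\Delta(\Re z')^\alpha}\;E\bigl(y,C(z,z')\bigr).
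\end{equation}
The lemmas below lead to the fact that the integral operator with kernel $S_y$ has eigenvalues $W_{\alpha,\nu}(y)$. Both the eigenvalue and $W_{\alpha,\nu}(y)$ are integrals of $\varphi_\bs$ against measures independent of $\bs$, and we shall compare these measures through their moments. We start with a form of a classical determinacy criterion.

\begin{lemma}\label{lem:mom}
Let $\mu,\mu'$ be $K$-invariant complex measures on $\Omega$ such that $\int\varphi_\mm\,d\mu=\int\varphi_\mm\,d\mu'$ for all partitions $\mm$. Suppose that $\cosh(\eps\sqrt{\tr v})$ is $|\mu|$-integrable for some $\eps>0$, and that $\mu'$ either has the same property or is positive. Then $\mu=\mu'$.
\end{lemma}

\begin{proof}
By averaging over $K$, the two measures agree on all polynomials. If $\mu'$ is positive, it therefore inherits the integrability condition by monotone convergence. For $p\in\Omega$, the function $\theta\mapsto\int\cos\bigl(\theta\sqrt{(p|v)}\bigr)\,d(\mu-\mu')(v)$ is holomorphic in a strip around $\RR$ and has zero Taylor series, so it vanishes. Hence $\mu$ and $\mu'$ have the same image under $v\mapsto(p|v)$. Their Laplace transforms thus agree on $\Omega$.
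\end{proof}

The moments will be expressed through the $K$-invariant polynomials
\begin{equation}\label{eq:B}
B_{\alpha,\mm}(\tau)=\frac1{\Gamma_\Omega(\mm+\vk-2\alpha)}\int_\Omega e^{-\tr u}\Delta(u)^{-2\alpha}\varphi_\mm\bigl(u+P(u)\tau\bigr)\,du\qquad(\Re\alpha<\tfrac12).
\end{equation}
For $r=1$ these are the Bessel polynomials, and formula \eqref{eq:laplace} below is the Laplace-type representation of \cite{SGYlevy}.

\begin{lemma}\label{lem:laplace}
Let $\eta_\alpha(x,\xi)=\Delta(x)^{-\alpha}\Delta(\xi)^\alpha e^{\frac12\tr x}\,\mathcal D_{2\alpha}\bigl(P(x^{-1},\xi),\ee+\xi\bigr)$. Then $\eta_\alpha(x,\xi)=O(e^{-c\br\xi})$ locally uniformly in $(x,\alpha)$, and
\begin{equation}\label{eq:laplace}
W_{\alpha,\nu}(x)=\int_\Omega\eta_\alpha(x,\xi)\varphi_\bs(\xi)\,d^*\xi.
\end{equation}
In particular, $W_{\alpha,\nu}(x)$ is entire in $(\alpha,\nu)$. Moreover, for $\Re\alpha<\frac12$,
\begin{equation}\label{eq:mom1}
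\int_\Omega\eta_\alpha(x,\xi)\Delta(\xi)^\alpha\varphi_\mm(\xi^{-1})\,d^*\xi=\Delta(x)^\alpha e^{-\frac12\tr x}B_{\alpha,\mm}(x^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and put $\omega(w)=w-P(w)x^{-1}$. For $\xi,b\in\Omega$ let
\[
H(\xi,b)=\mathcal D_{2\alpha}\bigl(P(x^{-1},\xi),b+\xi\bigr)=\frac1{(2\pi)^n}\int_V\Delta(w)^{2\alpha}e^{-(\xi|\omega(w))-(b|w)}\,dv.
\]
Differentiation in $\xi$ or $b$ inserts a polynomial in $w$. After differentiating, move the contour to $w_0=\frac12x+\eps\xi^{-1}$. The real part of the exponent becomes
\[
-\tfrac14(\xi|x)-(\xi^{-1}|\eps b-\eps^2x^{-1})-\tfrac12(b|x)-(P(v)x^{-1}|\xi).
\]
For small $\eps>0$ this is at most $-c(\br\xi+|v|^2/\br\xi)$, by \eqref{eq:Ppos}. The other factors grow at most polynomially in $\br\xi$ and $|v|$. So $H$ and each of its derivatives are $O(e^{-c\br\xi})$, locally uniformly in $(x,b,\alpha)$.

Now use the contour $w_0=\frac12x$. On it, \eqref{eq:inv} gives
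\begin{equation}\label{eq:omega}
\omega(w)=\tfrac14x+P(v)x^{-1}=(w^{-1}+\bar w^{-1})^{-1},\qquad\Delta(\omega(w))=\Delta(w)\Delta(\bar w)/\Delta(x).
\end{equation}
With $w=\frac12(x-ih)$, the integrand in \eqref{eq:W} equals
\[
e^{\frac12\tr x-\tr w}\Delta(x)^{-\alpha}\Delta(w)^{2\alpha}\varphi_{\bs+\alpha}(\omega(w)^{-1}).
\]
Expressing the last factor by \eqref{eq:gamma} and applying Fubini's theorem, we get \eqref{eq:laplace} in the range \eqref{eq:range}. The right-hand side of \eqref{eq:laplace} is entire in $(\alpha,\nu)$.

For $\alpha>\vk$, formulas \eqref{eq:gamma} and \eqref{eq:omega}, the relation $w=x-\bar w$ and Laplace inversion give
\begin{equation}\label{eq:base}
\begin{aligned}
\int_\Omega H(\xi,b)\Delta(\xi)^{2\alpha-\vk}d\xi&=\Delta(x)^{2\alpha}e^{-(b|x)}\,\frac{\Gamma_\Omega(2\alpha)}{(2\pi)^n}\int_V\Delta(\bar w)^{-2\alpha}e^{(b|\bar w)}dv\\
&=\Delta(x)^{2\alpha}e^{-(b|x)}\Delta(b)^{2\alpha-\vk}.
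\end{aligned}
\end{equation}
The first and last members are entire in $\alpha$, so they agree for all $\alpha$. For $\Re\alpha<\frac12$ the last one equals
\[
\frac{\Delta(x)^{2\alpha}}{\Gamma_\Omega(\vk-2\alpha)}\int_\Omega e^{-(b|x+u)}\Delta(u)^{-2\alpha}\,du.
\]
Apply $Q(-\partial_b)$ to this identity, where $Q(w)=\varphi_\mm(-\omega(w))$. On the right this inserts the factor $Q(x+u)=\varphi_\mm(u+P(u)x^{-1})$. On the left we have $Q(-\partial_b)H=\varphi_\mm(\partial_\xi)H$, and the bounds on $H$ allow integration by parts without boundary terms. By \eqref{eq:capelli} the left-hand side becomes
\[
(\vk-2\alpha)_\mm\int_\Omega H(\xi,b)\varphi_\mm(\xi^{-1})\Delta(\xi)^{2\alpha-\vk}\,d\xi.
\]
Taking $b=\ee$ proves \eqref{eq:mom1}.
\end{proof}

To compute the corresponding moments of $S_y$ we pass to the bounded domain.

\begin{lemma}\label{lem:geo}
Let $\zeta=gt\in D$, $z=\gamma(\zeta)$, $u=\ee-\zeta$ and $t'=t(\ee-t^2)^{-1}$. Then
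\begin{equation}\label{eq:hua}
\tfrac12(\ee+z)=u^{-1},\qquad(\Re z)^{-1}=u-P(u)\bar gt'.
\end{equation}
Furthermore, for $x,\xi\in\Omega$ and $h\in V$,
\begin{equation}\label{eq:trC}
4\tr C(x,\xi+ih)=2r+(x|\xi^{-1})+(\xi|x^{-1})+(P(h)x^{-1}|\xi^{-1})\ge\frac{\br\xi+|h|}{2\br x}.
\end{equation}
\end{lemma}

\begin{proof}
The first identity is immediate. For the second we may assume, by continuity, that $t$ is invertible. We have $\Re z=u^{-1}+b$ with $b=\bar u^{-1}-\ee=(\bar\zeta^{-1}-\ee)^{-1}$. Hua's identity gives $(u^{-1}+b)^{-1}=u-P(u)(u+b^{-1})^{-1}$. Finally $u+b^{-1}=\bar\zeta^{-1}-\zeta=g(t^{-1}-t)$, whose inverse is $\bar gt'$.

Replacing $g$ by $-g$ changes $z$ into $z^{-1}$. Add the two resulting cases of \eqref{eq:hua} and take traces:
\[
\tr(\Re z)^{-1}+\tr(\Re z^{-1})^{-1}=2r+4(gt|\bar gt')=2r+4(t|t')=4\tr C(\ee,z)-2r.
\]
By \eqref{eq:inv}, this is the equality in \eqref{eq:trC} for $x=\ee$. Both sides are $G(\Omega)$-invariant, so it holds for all $x$. The inequality follows from \eqref{eq:Ppos}.
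\end{proof}

Since \eqref{eq:hua} has the same shape as the argument of $\varphi_\mm$ in \eqref{eq:B}, an average over $U$ can be compared with an integral over $\Omega$. This is the central step. The functions being averaged are nearly holomorphic in Shimura's sense; for the related theory of Shimura operators see \cite{SZ}.

\begin{lemma}\label{lem:key}
Let $\mm$ be a partition and $\Re\alpha<\frac12$, and write $B_{\alpha,\mm}=\sum_\bl a_\bl\varphi_\bl$. Then, for $R\in\Omega$ and with $z=\gamma(gt_R)$,
\begin{equation}\label{eq:key}
\int_U\Delta\Bigl(\frac{\ee+z}2\Bigr)^{2\alpha}\varphi_\mm\bigl((\Re z)^{-1}\bigr)\,dg=\sum_\bl\frac{a_\bl}{(\vk)_\bl}\,\varphi_\bl(R).
\end{equation}
\end{lemma}

\begin{proof}
For $u\in T$ consider the finite expansion
\[
f(u,\tau):=\Delta(u)^{-2\alpha}\varphi_\mm\bigl(u+P(u)\tau\bigr)=\sum_{\bl,i}f_{\bl i}(u)\,p_{\bl i}(\tau).
\]
Put $a'_\bl=\sum_i\bigl(p_{\bl i}(\partial)f_{\bl i}\bigr)(\ee)$, which is a polynomial in $\alpha$.

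Let $t=t_R$, so that $tt'=R$. By \eqref{eq:hua}, the left-hand side of \eqref{eq:key} is $\int_Uf(\ee-gt,-\bar gt')\,dg$. The homogeneous expansion
\[
f_{\bl i}(\ee-\zeta)=\sum_{\mathbf k,j}\bigl(p_{\mathbf kj}(\partial)f_{\bl i}\bigr)(\ee)\,p_{\mathbf kj}(-\zeta)
\]
converges locally uniformly in $D$. By Schur's orthogonality relations,
\[
\int_Up_{\mathbf kj}(-gt)\,p_{\bl i}(-\bar gt')\,dg=\delta_{\mathbf k\bl}\,\delta_{ij}\,\frac{Z_\bl(t,t')}{\dim\mathcal P_\bl},
\]
and the last quotient is $\varphi_\bl(R)/(\vk)_\bl$ by \eqref{eq:Z}. This proves \eqref{eq:key} with $a'_\bl$ in place of $a_\bl$.

It remains to show that $a_\bl=a_\bl'$. Define a differential operator on $\Omega$ by
\[
(L_\bl\psi)(u)=\Delta(u)^{2\alpha}\,Z_\bl(\partial_u,\partial_\tau)\Bigl[\Delta(u)^{-2\alpha}\psi\bigl(u+P(u)\tau\bigr)\Bigr]_{\tau=0}.
\]
For $\ell\in G(\Omega)$ we have $\ell(u+P(u)\tau)=\ell u+P(\ell u)(\ell^\top)^{-1}\tau$. By \eqref{eq:Z}, the operator $Z_\bl(\partial_u,\partial_\tau)$ is invariant under $(u,\tau)\mapsto(\ell u,(\ell^\top)^{-1}\tau)$. Hence $L_\bl$ is $G(\Omega)$-invariant, and $\varphi_\mm$ is one of its eigenfunctions. Evaluation at $\ee$ shows that the eigenvalue is $a'_\bl$, that is,
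\[
\sum_ip_{\bl i}(\partial)f_{\bl i}=a'_\bl\,\Delta^{-2\alpha}\varphi_\mm\quad\text{on }\Omega.
\]
Take the $\mathcal P_\bl$-component of \eqref{eq:B} and evaluate it at $\tau=\ee$. Each $f_{\bl i}$ is $\Delta^{-2\alpha}$ times a polynomial, so for $-2\Re\alpha>|\mm|$ we can integrate by parts:
\begin{align*}
\Gamma_\Omega(\mm+\vk-2\alpha)\,a_\bl&=\sum_ip_{\bl i}(\ee)\int_\Omega e^{-\tr u}f_{\bl i}(u)\,du\\
&=\int_\Omega e^{-\tr u}\sum_ip_{\bl i}(\partial)f_{\bl i}(u)\,du=\Gamma_\Omega(\mm+\vk-2\alpha)\,a'_\bl.
\end{align*}
By analyticity, $a_\bl=a'_\bl$ for all $\Re\alpha<\frac12$.
\end{proof}

\begin{lemma}\label{lem:selberg}
For all $y\in\Omega$, $\alpha\in\CC$ and $\nu\in\CC^r$,
\begin{equation}\label{eq:selberg}
\int_TS_y(\ee,z)\,\Delta_\bs(\Re z)\,d^*z=W_{\alpha,\nu}(y),
\end{equation}
with absolute convergence. Moreover $W_{\alpha,\nu}(y)=O(\br y^N)$, locally uniformly in $(\alpha,\nu)$.
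\end{lemma}

\begin{proof}
Write $z=\xi+ih$ and $C=C(\ee,z)$. The eigenvalues of $C$ are at least $1$ and those of $y$ are at least $1/\br y$. Hence
\begin{equation}\label{eq:Ebound}
e^{\frac12\tr y}E(y,C)\le\exp\Bigl(-\frac{\tr C}{2\br y}\Bigr).
\end{equation}
By \eqref{eq:trC}, the remaining factors of the integrand are $O(\br y^N(\tr C)^N)$. Formula \eqref{eq:polar} now shows that the integral converges absolutely and is $O(\br y^N)$, locally uniformly in the parameters. It is therefore entire in $(\alpha,\nu)$, and we may assume $\Re\alpha<\frac12$.

By \eqref{eq:polar}, Lemma \ref{lem:key} and \eqref{eq:gamma},
\begin{align*}
\int_TS_y(\ee,z)\Delta(\xi)^\alpha\varphi_\mm(\xi^{-1})\,d^*z&=\frac{\Delta(y)^{\alpha+\vk}e^{-\frac12\tr y}}{\Gamma_\Omega(\vk)}\sum_\bl\frac{a_\bl}{(\vk)_\bl}\int_\Omega e^{-(y|R)}\varphi_\bl(R)\,dR\\
&=\Delta(y)^\alpha e^{-\frac12\tr y}B_{\alpha,\mm}(y^{-1}).
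\end{align*}
This is the value found in \eqref{eq:mom1}. Consider the two measures $\Delta(\xi)^\alpha S_y(\ee,z)\,d^*z$ and $\Delta(\xi)^\alpha\eta_\alpha(y,\xi)\,d^*\xi$. Push them forward to the variable $\xi^{-1}$ and average over $K$. The resulting measures have finite exponential moments, by \eqref{eq:trC}, \eqref{eq:Ebound} and Lemma \ref{lem:laplace}, so they coincide by Lemma \ref{lem:mom}. Integrating $\Delta(\xi)^{-\alpha}\varphi_\bs(\xi)$ and using \eqref{eq:laplace}, we obtain \eqref{eq:selberg} with $\varphi_\bs$ in place of $\Delta_\bs$. This suffices, because $S_y(\ee,\cdot)$ is $K$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The stated properties of $k_\alpha$ follow from \eqref{eq:trC} and \eqref{eq:Ebound}. Together with the bound in Lemma \ref{lem:selberg}, they show that the right-hand side of \eqref{eq:main} converges absolutely and is entire in $(\alpha,\nu)$. We may thus assume \eqref{eq:range}.

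Let $(\mathcal S_yf)(z)=\int_TS_y(z,z')f(z')\,d^*z'$. The kernel is unchanged when an affine map in $G$ is applied to both points. The translations and the triangular subgroup of $G(\Omega)$ generate a group which acts transitively on $T$ and multiplies $\Delta_\bs(\Re z)$ by constants. By Lemma \ref{lem:selberg}, the function $\Delta_\bs(\Re z)$ is therefore an eigenfunction of $\mathcal S_y$ with eigenvalue $W_{\alpha,\nu}(y)$. So is its $K$-average $\varphi_\bs(\Re z)$.

By \eqref{eq:inv},
\[
S_y(z^{-1},z'^{-1})=\chi_\alpha(z)^{-1}S_y(z,z')\chi_\alpha(z').
\]
Hence $\mathcal S_y$ commutes with the operator $f(z)\mapsto\chi_\alpha(z)f(z^{-1})$. It follows that $f(z)=\chi_\alpha(z)\varphi_\bs(4\Re z^{-1})$ satisfies
\begin{equation}\label{eq:eig}
\int_TS_y(x,z')f(z'+ib)\,d^*z'=W_{\alpha,\nu}(y)\,f(x+ib)\qquad(b\in V).
\end{equation}
On the other hand, \eqref{eq:W} says that
\[
\frac{\Gamma_\Omega(\bs+\alpha)}{(4\pi)^n}\int_Ve^{\frac i2\tr b}f(\xi+ih+ib)\,db=e^{-\frac i2\tr h}\,W_{\alpha,\nu}(\xi).
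\]
Integrating \eqref{eq:eig} against $e^{\frac i2\tr b}db$ and changing the order of integration, we get
\[
W_{\alpha,\nu}(y)W_{\alpha,\nu}(x)=\int_\Omega W_{\alpha,\nu}(\xi)\int_Ve^{-\frac i2\tr h}S_y(x,\xi+ih)\,dh\,\frac{d\xi}{\Delta(\xi)^{2\vk}},
\]
which is \eqref{eq:main}.

To justify the change of order, note that by \eqref{eq:detC} the kernel $|S_y|$ is bounded by a constant times the $G$-invariant kernel $\Delta(C)^{\Re\alpha}E(y,C)$. Also $|f(z)|\le c\,\varphi_{\Re\bs}(\Re z^{-1})$. By the invariance argument just used, this majorant of $f$ is an eigenfunction of the majorant kernel, with finite eigenvalue. The absolute double integral is therefore at most $c'\int_V\varphi_{\Re\bs}(\Re(x+ib)^{-1})\,db$, which is finite under \eqref{eq:range}.
\end{proof}

Since $W_{\alpha,\nu}$ is $K$-invariant, $k_\alpha$ may be replaced in \eqref{eq:main} by
\[
k^\natural_\alpha(x,y,\xi)=\int_Kk_\alpha(x,y,\sigma\xi)\,d\sigma,
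\]
which depends only on the eigenvalues of $x$, $y$ and $\xi$.

\begin{proposition}\label{prop:sym}
\textbf{(a)} Let $\alpha<\frac12$ and $x,y\in\Omega$. Let $\mu$ be a $K$-invariant measure on $\Omega$ such that $\int W_{\alpha,\nu}\,d\mu=W_{\alpha,\nu}(x)W_{\alpha,\nu}(y)$ for all $\nu\in\RR^r$. If $\mu$ is positive, or has a density which is $O(e^{-c\br\xi})$, then $d\mu=k^\natural_\alpha(x,y,\xi)\Delta(\xi)^{-2\vk}d\xi$.

\textbf{(b)} For every $\alpha\in\CC$, the kernel $k^\natural_\alpha$ is symmetric in its three arguments.
\end{proposition}

\begin{proof}
\textbf{(a)} For $\bs=\alpha-\mm^*$, Lemma \ref{lem:laplace} gives $W_{\alpha,\nu}(\xi)=\Delta(\xi)^\alpha e^{-\frac12\tr\xi}B_{\alpha,\mm}(\xi^{-1})$. By \eqref{eq:B}, the part of $B_{\alpha,\mm}$ of top degree $|\mm|$ is a $K$-invariant element of $\mathcal P_\mm$ which is positive at $\ee$. So the $B_{\alpha,\mm}$ span the $K$-invariant polynomials. Multiply the two measures by $\Delta(\xi)^\alpha e^{-\frac12\tr\xi}$, push them forward by inversion and apply Lemma \ref{lem:mom}.

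\textbf{(b)} Symmetry in $x,y$ follows from (a) when $\alpha<\frac12$, and then for all $\alpha$ by analyticity. The invariance properties of $C$ give $C(x,\xi+ih)=C(\xi,x-ih)=C(\xi,x+ih)$, so \eqref{eq:k} is symmetric in $x,\xi$.
\end{proof}

\begin{remark}\label{rem:closed}
\textbf{(a)} Let $y=t\ee$ with $t>0$, so that $E(y,C)=e^{-t\tr C}$. Put $A=P(x^{-1},\xi^{-1})$ and $w=\frac12(x+\xi+ih)$. Since $Ax=\xi^{-1}$ and $A\xi=x^{-1}$, formula \eqref{eq:trC} reads $\tr C=(Aw|\bar w)=(x^{-1}+\xi^{-1}|w)-(Aw|w)$. Therefore
\begin{equation}\label{eq:scalar}
k_\alpha(x,t\ee,\xi)=\frac{t^{r\alpha+n}\,e^{\frac12\tr(x+t\ee+\xi)}}{\Delta(x)^\alpha\Delta(\xi)^\alpha}\;\mathcal D_{2\alpha}\bigl(tA,\ \ee+tx^{-1}+t\xi^{-1}\bigr).
\end{equation}
For $\alpha=0$ the integral is Gaussian, and
\[
k_0(x,t\ee,\xi)=\Bigl(\frac t{4\pi}\Bigr)^{\frac n2}(\Det A)^{-\frac12}\exp\Bigl(-\frac t4(x|\xi^{-1})-\frac t4(\xi|x^{-1})-\frac1{4t}(A^{-1}\ee|\ee)\Bigr).
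\]

\textbf{(b)} For $r=1$, formulas \eqref{eq:scalar} and \eqref{eq:D1} give
\[
k_\alpha(x,y,\xi)=2^{-1-\alpha}\pi^{-\frac12}(xy\xi)^{\frac12}\,e^{\frac12(x+y+\xi)-\frac14\theta^2}D_{2\alpha}(\theta),\qquad\theta=\frac{xy+x\xi+y\xi}{(2xy\xi)^{1/2}}.
\]
This is the kernel of \cite[Theorem 3.1]{SGY}. That theorem was not used above, so we also have a new proof of it.
\end{remark}

\section{Positivity of the kernel}\label{sec:pos}

Let $\mathcal A$ be the set of real $\alpha$ such that $-2\alpha$ or $1-2\alpha$ belongs to the Wallach set. It contains $0$, $\frac12$ and the half line $(-\infty,1-\frac\vk2]$. For $r=1$ it is $(-\infty,\frac12]$, the range obtained in \cite{SGY}.

\begin{theorem}\label{thm:pos}
\textbf{(a)} Let $\alpha\in\mathcal A$. If one of $x,y,\xi\in\Omega$ is a multiple of $\ee$, then $k^\natural_\alpha(x,y,\xi)>0$.

\textbf{(b)} If $\Omega$ is the cone of positive definite complex Hermitian $r\times r$ matrices, then $k^\natural_0(x,y,\xi)\ge0$ for all $x,y,\xi\in\Omega$.
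\end{theorem}

\subsection{One scalar argument}

Part (a) follows from \eqref{eq:scalar}, Proposition \ref{prop:sym}(b) and the next lemma.

\begin{lemma}\label{lem:Dpos}
If $\alpha\in\mathcal A$ and $a,a',b\in\Omega$, then $\mathcal D_{2\alpha}(P(a,a'),b)>0$.
\end{lemma}

\begin{proof}
After a substitution $w\mapsto\ell w$ with $\ell\in G(\Omega)$, we may assume that $a'=\ee$ and $a=\sum\lambda_j\ee_j$ for a Jordan frame $(\ee_j)$. Then $A=P(a,\ee)$ acts on the Peirce space $V_{ij}$ as multiplication by $\frac12(\lambda_i+\lambda_j)$. Hence $A^{-1}=\int_0^\infty P(e^{-\theta a/2})\,d\theta$ maps $\Omega$ into itself, and we can take $w_0=\frac12A^{-1}b$ in \eqref{eq:D}. This gives $\mathcal D_0(A,b)>0$ and
\[
\mathcal D_1(A,b)=\mathcal D_0(A,b)\,\bigl[\exp\bigl(-\tfrac14(A^{-1}\partial|\partial)\bigr)\Delta\bigr](w_0).
\]

Write $\partial_j$ for the derivative along $\ee_j$. The determinant is affine in the direction of any primitive idempotent, so $\partial_j^2\Delta=0$. If $i<j$, $v\in V_{ij}$ and $|v|^2=2$, then $\ee_i+\theta v+\theta^2\ee_j$ is a multiple of a primitive idempotent for all real $\theta$. The coefficient of $\theta^2$ in $(\partial_i+\theta\partial_v+\theta^2\partial_j)^2\Delta=0$ gives $\partial_v^2\Delta=-2\partial_i\partial_j\Delta$. Operators with constant coefficients commute, so
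\[
\exp\bigl(-\tfrac14(A^{-1}\partial|\partial)\bigr)\Delta=\exp\Bigl(\frac d2\sum_{i<j}\frac{\partial_i\partial_j}{\lambda_i+\lambda_j}\Bigr)\Delta.
\]
Every nonzero derivative $\partial_{j_1}\cdots\partial_{j_k}\Delta$ is a principal minor and is positive on $\Omega$. Thus $\mathcal D_1(A,b)>0$ for all $b\in\Omega$.

Finally, for $m\in\mathcal W$, Fubini's theorem gives $\mathcal D_{\mu-m}(A,b)=\int_{\overline\Omega}\mathcal D_\mu(A,b+u)\,d\mathcal R_m(u)$. Take $\mu=0$ and $\mu=1$.
\end{proof}

The lemma also shows that $\eta_\alpha(x,\xi)>0$ for all $x,\xi\in\Omega$ when $\alpha\in\mathcal A$. For these $\alpha$ we therefore have $W_{\alpha,\nu}>0$ for real $\nu$, and $|W_{\alpha,\nu}|\le W_{\alpha,\Re\nu}$ in general. A positive Laplace representation in the Heckman-Opdam setting was recently obtained by McSwiggen and Sahi \cite{MS}.

\subsection{Complex Hermitian matrices}

For part (b) we use a second generalization of the Macdonald function $\mathrm K_\nu$, namely
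\[
\mathcal M_\nu(p)=\int_\Omega e^{-\tr a^{-1}-(p|a)}\,\varphi_{\bs-\vk/2}(P(a)p)\,d^*a\qquad(p\in\Omega).
\]
It is $K$-invariant, entire in $\nu$ and positive for real $\nu$. For $r=1$ it equals $2\mathrm K_{2\nu}(2\sqrt p)$. The first lemma holds on every cone.

\begin{lemma}\label{lem:M}
For $p\in\Omega$ and $\nu\in\CC^r$,
\[
\int_\Omega e^{-(p|\tau)-\frac12\tr\tau^{-1}}W_{0,\nu}(\tau^{-1})\,d\tau=\Delta(p)^{-\vk/2}\mathcal M_\nu(p).
\]
\end{lemma}

\begin{proof}
Both sides are entire in $\nu$, so we may take $\bs=-\bt^*$ with $\bt\in[0,\infty)^r$. Fix $x=\tau^{-1}$. Let $\mu$ be the image of the measure $e^{-\tr u}du$ on $\Omega$ under $u\mapsto u+P(u)\tau$. Let $\mu'$ be the positive measure on $\Omega$ with density $v\mapsto e^{\frac12\tr x}\int_\Omega e^{-(\xi|v)}\eta_0(x,\xi)\,d\xi$. By \eqref{eq:gamma} and \eqref{eq:mom1}, every $\varphi_\mm$ has the same integral against $\mu$ and $\mu'$. By Lemma \ref{lem:mom} their $K$-averages coincide. Integrate $\varphi_\bt$ against both, use \eqref{eq:laplace}, and put $w=x+u$. The result is
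\[
\Gamma_\Omega(\bt+\vk)\,e^{-\frac12\tr x}W_{0,\nu}(x)=\int_{\{w\in\Omega:\ \tau-w^{-1}\in\Omega\}}e^{-\tr w}\,\varphi_\bt\bigl(P(w)(\tau-w^{-1})\bigr)\,dw.
\]
By Tonelli's theorem and \eqref{eq:gamma}, the integral in the statement therefore equals
\[
\Delta(p)^{-\vk}\int_\Omega e^{-\tr w-(p|w^{-1})}\varphi_\bt\bigl(P(w)p^{-1}\bigr)\,dw.
\]
Now substitute $w=a^{-1}$ and use \eqref{eq:sph}.
\end{proof}

For the rest of this section $V$ is the space of complex Hermitian matrices, so that $\vk=r$, and products are matrix products. The eigenvalues of $x$ are written $x_j$.

\begin{lemma}\label{lem:WM}
There is a constant $c_r>0$, depending only on $r$, such that
\[
W_{0,\nu}(x)=c_r\,\Delta(x)^{\frac12}\prod_{i<j}(x_i+x_j)\;\mathcal M_{\nu/2}(x^2/16).
\]
\end{lemma}

\begin{proof}
Let $\mathsf V(x)=\prod_{i<j}(x_i-x_j)$, and let $\doteq$ denote equality up to a nonzero factor depending only on $r$. By continuity we may assume that the Vandermonde products below do not vanish. We use two classical identities. The Berezin-Karpelevich formula for the spherical functions of $SU(r,r)$, proved in \cite{Hoo}, states in our notation that
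\[
\Phi_\nu(R):=\int_U\Delta_\bs\bigl(\Re\gamma(gt_R)\bigr)\,dg\doteq\frac{\det\bigl[{}_2F_1(\frac12+\nu_i,\frac12-\nu_i;1;-R_j)\bigr]}{\mathsf V(\nu^2)\,\mathsf V(R)},
\]
where $\nu^2=(\nu_1^2,\dots,\nu_r^2)$. The Harish-Chandra-Itzykson-Zuber formula $E(x,y)\doteq\det[e^{-x_iy_j}]/(\mathsf V(x)\mathsf V(y))$ and Weyl's integration formula give
\begin{equation}\label{eq:HCIZ}
\int_\Omega e^{-(x|R)}\frac{\det[f_i(R_j)]}{\mathsf V(R)}\,dR\doteq\frac1{\mathsf V(x)}\det\Bigl[\int_0^\infty e^{-x_ju}f_i(u)\,du\Bigr]
\end{equation}
for functions $f_i$ of polynomial growth on $[0,\infty)$.

By \eqref{eq:selberg} and \eqref{eq:polar},
\[
\Gamma_\Omega(r)\,W_{0,\nu}(x)=\Delta(x)^re^{-\frac12\tr x}\int_\Omega e^{-(x|R)}\Phi_\nu(R)\,dR.
\]
Apply \eqref{eq:HCIZ}, and evaluate the entries by the case $r=1$ of the same identity. We find
\begin{equation}\label{eq:detW}
W_{0,\nu}(x)\doteq\frac{\det[W_{0,\nu_i}(x_j)]}{\mathsf V(\nu^2)\,\mathsf V(x^{-1})}\doteq\Delta(x)^{r-\frac12}\,\frac{\det[\mathrm K_{\nu_i}(x_j/2)]}{\mathsf V(\nu^2)\,\mathsf V(x)},
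\end{equation}
since $W_{0,\nu_i}(u)=(u/\pi)^{1/2}\mathrm K_{\nu_i}(u/2)$. Insert the middle expression in Lemma \ref{lem:M}. Using \eqref{eq:HCIZ} and the case $r=1$ of that lemma, we obtain
\[
\mathcal M_\nu(p)\doteq\Delta(p)^{\frac{r-1}2}\,\frac{\det[\mathrm K_{2\nu_i}(2\sqrt{p_j})]}{\mathsf V(\nu^2)\,\mathsf V(p)}.
\]
Replace $(\nu,p)$ by $(\nu/2,x^2/16)$ and compare with \eqref{eq:detW}. The constant is positive because both functions are positive for real $\nu$.
\end{proof}

The function $\mathcal M_\nu$ has a product formula with an elementary positive weight. The substitution in the proof is a form of the one behind the matrix Matsumoto-Yor property of Letac and Weso{\l}owski \cite{LW}.

\begin{lemma}\label{lem:mac}
For $p,q\in\Omega$ and $\nu\in\RR^r$,
\[
\mathcal M_\nu(p)\mathcal M_\nu(q)=\int_K\int_\Omega\mathcal M_\nu\bigl(p^{\frac12}a(\sigma q)ap^{\frac12}\bigr)\,e^{-\tr a^{-1}-(p+\sigma q|a)}\,d^*a\,d\sigma.
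\]
\end{lemma}

\begin{proof}
Write $\varrho=p^{1/2}$ and $\phi=\varphi_{\bs-\vk/2}$. On the right, insert the definition of $\mathcal M_\nu$ with integration variable $b$. All integrands are positive. Substitute
\[
a_1=(b^{-1}+\varrho a\varrho)^{-1},\qquad a_2=a+a\varrho b\varrho a.
\]
Direct multiplication gives $b\varrho a=a_1\varrho a_2$ and $a^{-1}=a_2^{-1}+\varrho a_1\varrho$. The substitution is a bijection of $\Omega^2$, because $a_1^{-1}-\varrho a\varrho\in\Omega$ if and only if $a^{-1}-\varrho a_1\varrho\in\Omega$. It is composed of inversions and of the two translations $b^{-1}\mapsto a_1^{-1}$ and $a^{-1}\mapsto a_2^{-1}$. Hence
\[
d^*a\,d^*b=\Bigl(\frac{\Delta(a)\Delta(b)}{\Delta(a_1)\Delta(a_2)}\Bigr)^{\vk}d^*a_1\,d^*a_2=d^*a_1\,d^*a_2.
\]
The right-hand side becomes
\[
\int_K\int_{\Omega^2}e^{-\tr a_1^{-1}-(p|a_1)}\,e^{-\tr a_2^{-1}-(\sigma q|a_2)}\,\phi\bigl(a_1\varrho\,a_2(\sigma q)a_2\,\varrho a_1\bigr)\,d^*a_1\,d^*a_2\,d\sigma.
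\]
Replace $a_2$ by $\sigma a_2$. By \eqref{eq:sph}, the integral of the last factor over $K$ is $\phi(a_1pa_1)\phi(a_2qa_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}(b)]
Apply Lemma \ref{lem:mac} with $p=x^2/16$, $q=y^2/16$ and $\nu/2$ in place of $\nu$, and rewrite the three functions $\mathcal M_{\nu/2}$ by Lemma \ref{lem:WM}. This expresses $W_{0,\nu}(x)W_{0,\nu}(y)$, for all real $\nu$, as the integral of $W_{0,\nu}$ against a positive measure independent of $\nu$. By Proposition \ref{prop:sym}(a), the $K$-average of that measure is $k_0^\natural(x,y,\xi)\Delta(\xi)^{-2\vk}d\xi$. As $k_0^\natural$ is continuous, it is nonnegative everywhere.
\end{proof}

\section{The convolution associated with the index Whittaker transform of a cone}\label{sec:conv}

All functions in this section are $K$-invariant, and $\alpha$ is real. Following the normalization of \cite{SGY}, put
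\begin{gather*}
\mathsf w_{\alpha,\nu}(x)=\Delta(x)^{-\alpha}e^{\frac12\tr x}W_{\alpha,\nu}(x),\qquad d\mathrm m_\alpha(x)=\Delta(x)^{2\alpha-2\vk}e^{-\tr x}dx,\\
q_\alpha(x,y,\xi)=\bigl(\Delta(x)\Delta(y)\Delta(\xi)\bigr)^{-\alpha}e^{\frac12\tr(x+y+\xi)}\,k_\alpha^\natural(x,y,\xi).
\end{gather*}
By \eqref{eq:base}, $\mathsf w_{\alpha,\nu}\equiv1$ when $\bs=(\alpha,\dots,\alpha)$. So Theorem \ref{thm:main} gives
\begin{equation}\label{eq:norm}
\mathsf w_{\alpha,\nu}(x)\mathsf w_{\alpha,\nu}(y)=\int_\Omega\mathsf w_{\alpha,\nu}\,q_\alpha(x,y,\cdot)\,d\mathrm m_\alpha,\qquad\int_\Omega q_\alpha(x,y,\cdot)\,d\mathrm m_\alpha=1.
\end{equation}

\begin{definition}
The \emph{index Whittaker transform}, \emph{translation} and \emph{convolution} on $\Omega$ are
\[
\widehat f(\nu)=\int_\Omega f\,\mathsf w_{\alpha,\nu}\,d\mathrm m_\alpha,\qquad\mathcal T^yf(x)=\int_\Omega f\,q_\alpha(x,y,\cdot)\,d\mathrm m_\alpha,\qquad f*g=\int_\Omega(\mathcal T^yf)\,g(y)\,d\mathrm m_\alpha(y).
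\]
\end{definition}

\begin{proposition}\label{prop:conv}
\textbf{(a)} For continuous $f,g$ with compact support in $\Omega$, we have $f*g=g*f$ and $\widehat{f*g}=\widehat f\,\widehat g$ on $\CC^r$.

\textbf{(b)} If $\alpha\in\mathcal A$ and $y$ is a multiple of $\ee$, then $\mathcal T^y$ preserves positivity, fixes the constants and is a contraction on $L_p(\mathrm m_\alpha)$ for $1\le p\le\infty$.
\end{proposition}

\begin{proof}
Part (a) follows from the symmetry of $q_\alpha$ and from \eqref{eq:norm}; the bounds in Theorem \ref{thm:main} and Lemma \ref{lem:selberg} justify Fubini's theorem. In (b), $q_\alpha(x,y,\cdot)\,\mathrm m_\alpha$ is a probability measure, so $|\mathcal T^yf|^p\le\mathcal T^y|f|^p$. By symmetry and \eqref{eq:norm}, $\mathcal T^y$ preserves integrals against $\mathrm m_\alpha$.
\end{proof}

\begin{corollary}
Let $\Omega$ be the cone of positive definite complex Hermitian matrices and let $\alpha=0$. Then Proposition \ref{prop:conv}(b) holds for every $y\in\Omega$. For each $\nu_0\in\RR^r$, the $K$-invariant functions in $L_1(\mathsf w_{0,\nu_0}\mathrm m_0)$ form a commutative Banach algebra under the positivity-preserving product $*$, and $\widehat{f*g}(\nu)=\widehat f(\nu)\,\widehat g(\nu)$ whenever $\Re\nu=\nu_0$.
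\end{corollary}

\begin{proof}
By Theorem \ref{thm:pos}(b) we have $q_0\ge0$, so the previous proof applies to every $y$. Tonelli's theorem and \eqref{eq:norm} with $\nu=\nu_0$ give $\|f*g\|\le\|f\|\,\|g\|$. Commutativity and the factorization of the transform follow by Fubini's theorem, since $|\mathsf w_{0,\nu}|\le\mathsf w_{0,\nu_0}$.

For associativity we use Selberg's commutativity argument \cite{Sel}. When $\alpha=0$, the kernels of $\mathcal S_y$, $\mathcal S_{y'}$ and $\mathcal S_y\mathcal S_{y'}$ are $G$-invariant. They are therefore symmetric, because $G$ exchanges any two points. So $\mathcal S_y$ and $\mathcal S_{y'}$ commute on bounded functions. For bounded $f$ we have
\[
\mathcal S_y\bigl[e^{-\frac12\tr z}f(\Re z)\bigr]=e^{-\frac12\tr y}\,e^{-\frac12\tr z}\,(\mathcal T^yf)(\Re z),
\]
hence the translations commute too. Thus $(f*g)*g'=(f*g')*g$ for continuous compactly supported functions, and in general by density. Together with commutativity, this gives associativity.
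\end{proof}

For $r=1$ these are the Kontorovich-Lebedev convolution algebras, the case $\alpha=0$ of the algebras in \cite[Section 4]{SGY}.

\end{document}
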